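\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Duality for forms with vanishing Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the forms in six variables whose Hessian determinant vanishes identically, the first case left open by Gordan and Noether in 1876. Apart from cones, there are two explicit families. To such a form we attach a system of conservation laws with zero characteristic speeds and show that its rarefaction curves become straight in the projectively dual variables. We also prove that the components of a homogeneous quasi-translation of $\C^5$ are linearly dependent, which answers a question of de Bondt.
\end{abstract}

\section{Introduction}

The Hessian determinant of a complex form $f(x_1,\dots,x_n)$ vanishes identically if and only if the partial derivatives of $f$ are algebraically dependent. This happens when $f$ is a {\it cone}, i.e.\ depends on fewer than $n$ variables after a linear substitution. Hesse \cite{H-51} claimed that there are no other examples. Gordan and Noether \cite{GN-76} proved the claim for $n\le4$ and refuted it for $n\ge5$. They also showed that for $n=5$ a form with vanishing Hessian is either a cone or, in suitable coordinates,
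\begin{equation}\label{GN}
f\in\C[x_1,x_2,\Delta],\qquad \Delta=a_3x_3+a_4x_4+a_5x_5,
\end{equation}
where the $a_i$ are forms of equal degree in $x_1,x_2$. Later accounts of these results include \cite{L-04,GR-09,dB-18} and \cite[Ch.~7]{R-16}.

For $n\ge6$ many examples are known (see \cite{GN-76,CRS-08,R-16}). Cubics in at most seven variables were classified by Perazzo \cite{P-00} and by Gondim and Russo \cite{GR-15}, and de Bondt \cite{dB-16} treated Hessian matrices of small rank. To our knowledge, the classification in arbitrary degree has remained open for every $n\ge6$. We settle the case $n=6$.

\begin{theorem}\label{main}
A form $f\in\C[x_1,\dots,x_6]$ has vanishing Hessian if and only if it is a cone or, after a linear change of variables, belongs to one of the following rings:
\begin{itemize}
\item[\rm (I)] $\C[x_1,x_2,x_3,\Delta]$ with $\Delta=\sum_{i=4}^6a_i(p,q)\,x_i$, where $p,q$ are forms of equal degree in $x_1,x_2,x_3$ and the $a_i$ are binary forms of equal degree;
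\item[\rm (II)] $\C[x_1,x_2,\Delta_1,\Delta_2]$ with $\Delta_j=\sum_{i=3}^6a_{ji}(x_1,x_2)\,x_i$, where the $a_{ji}$ are binary forms whose degree depends only on $j$.
\end{itemize}
\end{theorem}

Both families are variants of the construction of Gordan and Noether. The content of the theorem is that there are no others.

The main tool of \cite{GN-76} is a polynomial map $H:\C^n\to\C^n$, with components forms of equal degree, such that
\begin{equation}\label{quasi}
H(x+\lambda H(x))=H(x)\qquad\mbox{for all }\lambda\in\C .
\end{equation}
Slightly abusing the usual terminology, we call $H$ itself a (homogeneous) {\it quasi-translation}. Its components are linearly dependent if $n\le4$ \cite{GN-76} and need not be if $n\ge6$ \cite{dB-06}. For $n=5$, Gordan and Noether restricted the shape of a possible example with independent components. De Bondt \cite{dB-18} showed that its degree would be at least 15, and left its existence open.

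\begin{theorem}\label{five}
The components of a homogeneous quasi-translation of $\C^5$ are linearly dependent.
\end{theorem}

Our approach shares the viewpoint of line congruences and dual varieties with Agafonov's duality for conservation laws \cite{A-19}, which builds on the correspondence of \cite{AF-96} between conservation laws and congruences of lines. In \cite{A-19}, a system with additional conservation laws is replaced by a ruled variety and then by its projective dual. The gradients of the additional densities are the new field variables, and their Hessians symmetrize the matrix of the system. For nondiagonalizable 3-component systems with constant characteristic speeds and five conservation laws, the rarefaction curves of the dual system are straight.

The analogue in our setting is the system $x_t=H(x)_z$, with time $t$ and space variable $z$. All its characteristic speeds are zero, and a form with vanishing Hessian is the density of an additional conservation law for a suitable $H$. The system is not hyperbolic, so the theorems of \cite{A-19} do not apply to it. We prove directly that:
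\begin{itemize}
\item in the dual variables $\nabla f$, certain distinguished rarefaction curves are straight;
\item for $n=6$, if the matrix of the system has a long Jordan block, they are straight in the original variables too;
\item this leaves only the families (I) and (II).
\end{itemize}

The following example shows the objects involved. Let
$$
f=\Delta_1\Delta_2,\qquad \Delta_1=x_1x_3+x_2x_4,\qquad \Delta_2=x_1x_5+x_2x_6 .
$$
The derivatives $\zeta_i=\partial_if$ satisfy $\zeta_3\zeta_6=\zeta_4\zeta_5$. The gradient of this relation is the quasi-translation
$$
H=(0,\,0,\,x_2\Delta_1,\,-x_1\Delta_1,\,-x_2\Delta_2,\,x_1\Delta_2),
$$
whose image is a quadric surface in $\PP^3$. Translation by $s\,(0,0,x_2,-x_1,0,0)$ preserves $f$ and $H$, and adds $s\Delta_2\,(x_2,-x_1,0,0,0,0)$ to $\nabla f$. Thus we have a rarefaction curve that is straight in both sets of variables.

\section{Quasi-translations and congruences of lines}

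Let $V=\C^n$. Dimensions are those of affine cones, a {\it plane} is a 2-dimensional linear subspace, and $E^\perp\subset V^*$ is the annihilator of $E\subset V$. The words {\it curve} and {\it surface} refer to projective varieties. A vector of forms of equal degree is {\it primitive} if they have no common factor; its zero set then has codimension at least two.

Let $H\ne0$ be a quasi-translation of positive degree, with Jacobian matrix $J$. The map $x+\lambda H$ has the inverse $x-\lambda H$, so $\det(1+\lambda J)=1$ and $J$ is nilpotent. Moreover, $JH=0$ and $Jx=(\deg H)H$.

Let $W$ be the closure of $H(V)$ and put $\dim W=k+1$. For a general point $x$ we use the following notation:
\begin{itemize}
\item $h=H(x)$, and $T={\rm im}\,J$ is the tangent space of $W$ at $h$;
\item $F$ is the closure of the component through $x$ of the fibre of $[H]:V\dashrightarrow\PP(W)$;
\item $D=J^{-1}(\C h)$ is the tangent space of $F$ at $x$, of dimension $n-k$;
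\item $R=T\cap D$.
\end{itemize}
The nilpotent operator $\bar J$ induced by $J$ on $V/\C h$ has image $T/\C h$ and kernel $D/\C h$. Hence $\dim R\ge2$ if $k\ge1$. The rarefaction curves that we use are those tangent to $R$.

The next two lemmas are essentially arguments of Gordan and Noether.

\begin{lemma}\label{primitive}
Let $\Theta$ be a primitive vector of forms such that $[\Theta]$ is constant on the general line $x+\C H(x)$. Then $\Theta$ itself is constant on these lines. If also $\deg\Theta>0$, then $\Theta$ vanishes on $W$. If in addition $\dim W=n-2$, then every linear subspace of $\{\Theta=0\}$ through the general point $h$ lies in $W$, and hence in $T$.
\end{lemma}
{\it Proof:} We have $\Theta(x+\lambda H)=\mu(x,\lambda)\Theta(x)$, where $\mu$ is a polynomial by primitivity. Since $\mu(x+\lambda H,-\lambda)\mu(x,\lambda)=1$, we get $\mu=1$. The top coefficient in $\lambda$ gives $\Theta(H)=0$. If $\dim W=n-2$, then $W$ is a component of $\{\Theta=0\}$, and it is the only one through $h$. \hfill $\Box$

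\begin{lemma}\label{pencil}
Let $E$ be a vector space and $\varphi:\PP(E)\dashrightarrow\PP(E)$ a rational map whose image is a curve $\Gamma$. Suppose that, for general $x$, the map $\varphi$ is constant on the translate by $x$ of the plane tangent to the cone over $\Gamma$ at $\varphi(x)$. Then $\varphi$ is a rational function of $p/q$, where $p,q$ are coprime forms of equal positive degree on $E/\langle\Gamma\rangle$. In particular, $\dim\langle\Gamma\rangle\le\dim E-2$.
\end{lemma}
{\it Proof:} By L\"uroth's theorem, the algebraic closure of $\varphi^*\C(\Gamma)$ in the function field of $\PP(E)$ is $\C(p/q)$ for some coprime forms $p,q$. Thus $\varphi=[\gamma(p/q)]$, and $p-\tau q$ is irreducible for general $\tau$. Its zero set is invariant under translations by $\gamma(\tau)$ and $\gamma'(\tau)$. Comparing degrees, we get
$$
\partial_{\gamma(\tau)}(p-\tau q)=0,\qquad \partial_{\gamma'(\tau)}(p-\tau q)=0 .
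$$
Differentiating the first identity in $\tau$ gives $\partial_{\gamma(\tau)}q=0$, and then $\partial_{\gamma(\tau)}p=0$. \hfill $\Box$

\medskip
Lemma \ref{pencil} applies to $[H]$ when $k=1$. Indeed, in this case $R=T$, so the plane $T$, which is constant along $F$, is everywhere tangent to $F$.

\begin{lemma}\label{hyperplanes}
Let $\Pi(x)$ be a hyperplane depending rationally on $x$ and containing $x$ and $T(x)$. If the image of $x\mapsto\Pi(x)$ in $\PP(V^*)$ is at most a curve, then in suitable coordinates $\Pi(x)=\{y:\,x_2y_1=x_1y_2\}$ and $H_1=H_2=0$.
\end{lemma}
{\it Proof:} The map is not constant, because $x\in\Pi(x)$. Its general fibre is a hypersurface contained in $\Pi$, so it is dense in $\Pi$. Hence only one member of the family passes through a general point, and the family is a linear pencil. In suitable coordinates its parameter is $\tau=x_1/x_2$. The inclusions $h\in T\subset\Pi$ read $H_1=\tau H_2$ and $dH_1=\tau\,dH_2$. Therefore $H_2\,d\tau=0$. \hfill $\Box$

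\section{Dual variables and rarefaction curves}

Let $f$ be a form of degree $m\ge3$ that is not a cone. Put $\zeta=\nabla f(x)\in V^*$, let $A$ be the Hessian matrix, and let $Z$ be the closure of $\nabla f(V)$. We regard $A$ both as a map $V\to V^*$ and as a bilinear form.

If a form $g$ vanishes on $Z$, then $H=\nabla g(\nabla f)$ satisfies $AH=0$ and $\langle\zeta,H\rangle=0$. So $\nabla f$ and $H$ are constant along the trajectories of $H$, and (\ref{quasi}) holds. At a general point, these vectors $H$ span $\ker A$, which is the conormal space of $Z$ at $\zeta$. It follows that $\nabla f$ is constant on $x+\ker A$.

For the rest of this section $A$ has rank $n-1$, and $g$ is the irreducible equation of $Z$. Then $W$ is the dual variety of $Z$, and $k\ge1$ because $f$ is not a cone. Differentiating $\langle\zeta,H\rangle=0$ and $AH=0$, we find that $\zeta\in T^\perp$ and that $AJ=-\partial_HA$ is symmetric. Thus $\bar J$ is self-adjoint for the nondegenerate form induced by $A$ on $V/\C h$, and
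\begin{equation}\label{orth}
A(D)=T^\perp,\qquad A(T)=D^\perp,\qquad A(R)=(T+D)^\perp .
\end{equation}

For $\eta\in T^\perp$, let $B_\eta$ be the second fundamental form of $W$ at $h$. It is a symmetric form on $T/\C h$, linear in $\eta$, given by
$$
B_\eta(\dot h,v)=\langle\dot\eta,v\rangle=-\langle\eta,\dot v\rangle ,
$$
where the dot is the derivative along a curve in $W$ on which $\eta$ remains conormal and $v$ remains tangent. In particular,
\begin{equation}\label{BA}
B_\zeta(J\xi,v)=A(\xi,v),\qquad \xi\in V,\ v\in T,
\end{equation}
so $B_\zeta$ is nondegenerate. For $\sigma\in A(R)$ we define a linear form $b_\sigma$ on $T/\C h$ by $b_\sigma(J\xi)=\langle\sigma,\xi\rangle$. This is well defined by (\ref{orth}), and $\sigma\mapsto b_\sigma$ is injective.

\begin{theorem}\label{dual}
Let $L$ be the germ of $F\cap(x+T)$ at a general point $x$. Then $L$ is smooth, with tangent space $R(y)$ at each of its points $y$. The map $\nabla f$ sends $L$ onto a neighbourhood of $\zeta$ in the affine space $\zeta+A(R)$, with fibres parallel to $h$. If $x+v\in L$ and $\nabla f(x+v)=\zeta+\sigma$, then
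\begin{equation}\label{key}
B_{\zeta+\sigma}(v,\cdot)=b_\sigma .
\end{equation}
\end{theorem}
{\it Proof:} The differential of the projection $F\to V/T$ at $y$ has kernel $R(y)$, so the projection has constant rank near $x$, and $L$ is one of its fibres. The space $T+D(y)$ is the preimage of the tangent space to the image, so it is the same for all $y\in L$. By (\ref{orth}), the differential of $\nabla f|_L$ has the fixed image $A(R)$ and the kernel $\C h$. This proves the statements preceding (\ref{key}). Note also that $f$ is constant on $L$, since $\nabla f(y)\in T^\perp$.

Now move $x$ to $x_\epsilon=x+\epsilon\xi$, and extend $\sigma$ to a holomorphic family $\sigma_\epsilon$ lying in the spaces $A(R)$ of the points $x_\epsilon$. By the first part there is a holomorphic curve $y_\epsilon$ with $y_0=x+v$ and
$$
\nabla f(y_\epsilon)=\nabla f(x_\epsilon)+\sigma_\epsilon,\qquad f(y_\epsilon)=f(x_\epsilon).
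$$
Along any curve $y$, Euler's identity gives $\langle\frac{d}{d\epsilon}\nabla f(y),y\rangle=(m-1)\frac{d}{d\epsilon}f(y)$. Hence
$$
\langle\dot\zeta+\dot\sigma,\,x+v\rangle=\langle\dot\zeta,x\rangle .
$$
Since $x\in D$, we have $\langle\sigma_\epsilon,x_\epsilon\rangle=0$, so $\langle\dot\sigma,x\rangle=-\langle\sigma,\xi\rangle$. Thus $\langle\dot\zeta+\dot\sigma,v\rangle=\langle\sigma,\xi\rangle$, and the left side is $B_{\zeta+\sigma}(J\xi,v)$. \hfill $\Box$

\medskip
Let $e\in R\setminus\C h$ and $\sigma=Ae$. Define a $B_\zeta$-self-adjoint operator $M$ on $T/\C h$ by $B_\sigma=B_\zeta(M\cdot,\cdot)$. By (\ref{BA}) we have $b_\sigma=B_\zeta(e,\cdot)$. Solving (\ref{key}) along the line $\zeta+s\sigma$ gives
\begin{equation}\label{curve}
\nabla f(x+v(s))=\zeta+s\sigma,\qquad v(s)=s(1+sM)^{-1}e ,
\end{equation}
where $v(s)$ is lifted to $T$ by a fixed linear section. This holds for small $s$, and hence as an identity of rational functions. Since $\nabla f$ is a polynomial map, {\it $v(s)$ is unbounded as $s\to\infty$}. In particular,
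\begin{equation}\label{degenerate}
B_\sigma\ \mbox{ is degenerate for every }\sigma\in A(R).
\end{equation}

\begin{theorem}\label{straight}
Suppose that $k\le3$ and that $\bar J$ has exactly one nonzero Jordan block, of size at least three. Then $R=\langle h,e\rangle$ is a plane. The space $G=\C x+R$ lies in $F$, and $R$ is constant on $G$. With $\sigma=Ae$ we have
\begin{equation}\label{plane}
\nabla f(rx+se+\lambda h)=r^{m-1}\zeta+r^{m-2}s\,\sigma,\qquad B_\zeta(e,e)=0,\qquad B_\sigma(e,\cdot)=0 .
\end{equation}
\end{theorem}
{\it Proof:} By the assumption on $\bar J$, we have $\dim R=2$ and $e\equiv J\xi$ modulo $h$ for some $\xi\in T$. Then $B_\zeta(e,e)=A(\xi,e)=0$ by (\ref{orth}) and (\ref{BA}).

The same holds at the point $x+v(s)$ for small $s$. There $R/\C h$ is spanned by $v'(s)=(1+sM)^{-2}e$. Therefore
$$
0=B_{\zeta+s\sigma}(v',v')=B_\zeta\big((1+sM)^{-3}e,\,e\big).
$$
Expanding in $s$, we see that the vectors $e,Me,M^2e,\dots$ span an isotropic subspace for $B_\zeta$. This form is nondegenerate on a space of dimension $k\le3$, so $Me=\mu e$ for some $\mu\in\C$. Then $v(s)=se/(1+\mu s)$, and unboundedness forces $\mu=0$. Thus $L$ is open in $x+R$, and the remaining claims follow from (\ref{curve}) and homogeneity. \hfill $\Box$

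\section{Forms in six variables}

In this section $n=6$. The forms in Theorem \ref{main} do have vanishing Hessian. In case (I), the vector $(\zeta_4,\zeta_5,\zeta_6)$ is proportional to $a(p,q)$. In case (II), the vector $(\zeta_3,\dots,\zeta_6)$ lies in a subspace of dimension at most two that depends only on $x_1/x_2$. In both cases the derivatives are algebraically dependent.

For the converse we use a geometric description of the two families.

\begin{lemma}\label{normal}
Let $U\subset V$ have dimension 3 or 4, and let $p,q$ be coprime forms of equal positive degree on $V/U$. Let $\ell(\tau)\subset U$ be a plane depending rationally on $\tau$. If $\nabla f(x)$ annihilates $\ell(p(x)/q(x))$ for general $x$, then $f$ and all its factors lie in one ring of type {\rm (I)} or {\rm (II)}, respectively.
\end{lemma}
{\it Proof:} The annihilators of $\ell(\tau)$ in $U^*$ form a vector bundle on $\PP^1$, which is a sum of line bundles. So $\ell(\tau)$ is cut out by one or two linear forms $\Delta_j$ on $U$, with binary forms as coefficients, that are independent for every $\tau\in\PP^1$. Substitute $(p,q)$ in the coefficients. The form $f$ is constant on the affine planes $x+\ell$, and so are its factors. Each of them is therefore a polynomial in the $\Delta_j$ whose coefficients are regular on $V/U$ outside $\{p=q=0\}$. This set has codimension two, so the coefficients are polynomials. \hfill $\Box$

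\medskip
The case of small rank is not new (compare \cite{dB-16}). We derive it from the theorem of Gordan and Noether.

\begin{lemma}\label{rankfour}
If $f$ is not a cone and $A$ has rank at most four, then $f$ satisfies the hypothesis of Lemma \ref{normal} with $\dim U=4$.
\end{lemma}
{\it Proof:} Put $N(x)=\ker A(x)$ and let $\Lambda$ be a general hyperplane. The space $x+N(x)$ meets $\Lambda$, so $\nabla f(\Lambda)$ is dense in $Z$ and $f|_\Lambda$ is not a cone. If $f|_\Lambda$ had Hessian rank at most three, a second restriction would give a form in four variables with vanishing Hessian that is not a cone. This is impossible. So $f$ and $f|_\Lambda$ both have Hessian rank four, and $f|_\Lambda$ has the shape (\ref{GN}).

Let $U_\Lambda\subset\Lambda$ be the 3-dimensional subspace $x_1=x_2=0$ in the coordinates of (\ref{GN}). At a general $x\in\Lambda$, the Hessian kernel of $f|_\Lambda$ is $N(x)\cap\Lambda$. By (\ref{GN}), it is the point of the curve dual to $(a_3:a_4:a_5)$ with parameter $[x]\in\PP(\Lambda/U_\Lambda)$. This dual curve spans $U_\Lambda$.

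Thus the planes $N(x)$ sweep out an irreducible cone whose general hyperplane section spans a 3-dimensional space. Hence they span a 4-dimensional space $U$, and $U_\Lambda=U\cap\Lambda$. Moving $x$ along $N(x)$ changes neither $N(x)$ nor $x$ modulo $U$. So for general $x\in V$ the line $N(x)\cap\Lambda$ depends only on $[x]\in\PP(V/U)$. Taking two hyperplanes $\Lambda$, we see that the same is true of $N(x)$. Finally, $\nabla f(x)$ annihilates $N(x)$. \hfill $\Box$

\medskip
Dimca and Papadima \cite{DP-03} proved that the degree of the polar map $[\nabla f]$ depends only on the squarefree part of $f$. Thus, if $f$ has vanishing Hessian, so does its squarefree part. Forms of degree at most two with vanishing Hessian are cones. By Lemmas \ref{normal} and \ref{rankfour}, it remains to verify the hypothesis of Lemma \ref{normal} when $f$ is squarefree, is not a cone, has degree $m\ge3$ and has Hessian rank five. We assume this from now on.

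The vector $x$ lies in $\ker\bar J$, and $A(x,x)=m(m-1)f\ne0$. So $\bar J$ preserves the 4-dimensional orthogonal complement of $x$ in $V/\C h$. Its Jordan type on this complement is
$$
(2,1,1),\qquad(2,2),\qquad(3,1)\qquad\mbox{or}\qquad(4),
$$
with $k=1,2,2,3$ respectively.

In the first case, Lemma \ref{pencil} shows that $T$ is a function of $p/q$, where $p,q$ are forms on $V/U$ and $U=\langle W\rangle$ has dimension at most four. Also $\dim U\ge3$, because $B_\zeta\ne0$. Since $\zeta\in T^\perp$, Lemma \ref{normal} applies with $\ell=T$. The next three lemmas treat the other cases and complete the proof of Theorem \ref{main}.

\begin{lemma}
The Jordan type $(2,2)$ does not occur.
\end{lemma}
{\it Proof:} Here $R=T$ has dimension three, $F=\C x+T$ is a linear space, and $A(R)=F^\perp$. By (\ref{degenerate}), the binary forms $B_\sigma$ with $\sigma\in F^\perp$ are all multiples of one square. Choose a basis $\sigma_0,\sigma_1$ of $F^\perp$ with $B_{\sigma_0}=0$ and $B_{\sigma_1}=\theta^2$, where possibly $\theta=0$. Put $b_i=b_{\sigma_i}$, so that $b_0\wedge b_1\ne0$.

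For $v\in T$ we have $\nabla f(x+v)=\zeta+s_0(v)\sigma_0+s_1(v)\sigma_1$, where $s_0,s_1$ are polynomials. Equation (\ref{key}) becomes
$$
s_0b_0+s_1\big(b_1-\theta(v)\theta\big)=B_\zeta(v,\cdot),
$$
whence
$$
s_1(v)\; b_0\wedge\big(b_1-\theta(v)\theta\big)=b_0\wedge B_\zeta(v,\cdot).
$$
The right side is a nonzero linear form in $v$. The second factor on the left is an affine function with nonzero constant term. It divides the right side, so it is constant.

When $x$ moves with velocity $\xi$, the point $x+v$ of $F$ acquires a normal velocity whose pairing with $\sigma\in F^\perp$ is
$$
\langle\sigma,\xi+\dot v\rangle=\big(b_\sigma-B_\sigma(v,\cdot)\big)(J\xi).
$$
We have just shown that these covectors are independent for $\sigma=\sigma_0,\sigma_1$ and every $v$. So the nearby members of the family $F$ foliate a neighbourhood of $x+v$, and the rational map $y\mapsto F(y)$ is regular on $F\setminus T$.

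Two general members $F,F'$ can meet only where this map is not regular. Hence $F\cap F'\subset T\cap T'$, and $\dim(T\cap T')\ge2$. Such a family of 3-dimensional spaces either has a common plane or spans a 4-dimensional space $U$. A common plane would make $W$ linear, contrary to $B_\zeta\ne0$.

So $W\subset U$. Then every $B_\eta$ is a multiple of $B_\zeta$, and it is zero only for $\eta\in U^\perp$. By (\ref{degenerate}) we get $F^\perp\subset U^\perp$, that is, $F=U$. This is absurd, since $F$ contains the general point $x$. \hfill $\Box$

\begin{lemma}
For the Jordan type $(3,1)$, the hypothesis of Lemma \ref{normal} holds with $\dim U=4$.
\end{lemma}
{\it Proof:} Here $\dim T=3$, $\dim F=4$, and Theorem \ref{straight} applies. The Jordan form shows that the hyperplane $\Pi=\ker\sigma=T+D$ equals $J^{-1}(R)$.

{\it Step 1: $R$ is constant along $F$.} Setting $r=0$ in (\ref{plane}), we see that $\nabla f$ vanishes on $R$. If $R$ varied along $F$, then $\nabla f$ would vanish on $T$. Since $f$ is squarefree, the union of the spaces $T$ would have dimension at most four. The conormal space of this union at a general $v\in T$ is the kernel of the map $\eta\mapsto B_\eta(v,\cdot)$ on $T^\perp$. So this map would have rank at most one for every $v$, and all $B_\eta$ would be multiples of $B_\zeta$. But then $e$ is one of the two null directions of a fixed binary form, and $R$ cannot vary.

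{\it Step 2: $\Pi$ is constant along $F$.} By (\ref{orth}), the covectors $\nabla f(y)$, $y\in F$, fill an open subset of $T^\perp$. So (\ref{plane}) and Step 1 give
\begin{equation}\label{asymptotic}
B_\eta(e,e)=0\qquad\mbox{for all }\eta\in T^\perp .
\end{equation}
The map $\eta\mapsto B_\eta(e,\cdot)$ therefore has rank one. Its kernel is $T_1^\perp$ for some 4-dimensional $T_1\supset T$. By (\ref{plane}), $\Pi(y)\supset T_1$ for general $y\in F$. The image of $F$ in $V/T$ is a 2-dimensional cone with tangent planes $\Pi(y)/T$. They all contain the line $T_1/T$, so this cone is a plane. Thus $\Pi$ is constant along $F$ and is spanned by $T$ and $F$.

{\it Step 3: the hyperplanes $\Pi$ form a pencil.} By Step 2, we may regard $\sigma$ locally as a function on $\PP(W)$. Let $\dot\sigma$ be its derivative in the direction $e$. It annihilates $T$, because $B_\sigma(e,\cdot)=0$. At a point $y\in F$ near $x$, the direction $e$ lifts to a vector of $J(y)^{-1}(R)=\Pi$. Differentiating $\langle\sigma,y\rangle=0$ along this vector gives $\langle\dot\sigma,y\rangle=0$. So $\dot\sigma$ annihilates $\Pi$ and is a multiple of $\sigma$. Hence $\Pi$ depends on at most one parameter. By Lemma \ref{hyperplanes}, we may assume that $\Pi=\Pi_\tau=\{x_1=\tau x_2\}$ and $W\subset U=\{x_1=x_2=0\}$.

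{\it Step 4: $R$ depends only on $\tau$.} Since $J(\Pi)=R$, the map $[H]$ sends a general $\Pi_\tau$ onto a curve $\Gamma_\tau$, whose cone has tangent planes $R$. This map is constant on $x+R$. Lemma \ref{pencil}, applied in $\Pi_\tau$, gives $\dim\langle\Gamma_\tau\rangle\le3$. By (\ref{asymptotic}), the osculating spaces of $\Gamma_\tau$ lie in $T$. If $\dim\langle\Gamma_\tau\rangle=3$, then $T=\langle\Gamma_\tau\rangle$ is constant along $\Gamma_\tau$, and $B_\zeta(e,\cdot)=0$. This is impossible. So $R=\langle\Gamma_\tau\rangle\subset U$, and we can take $\ell=R$. \hfill $\Box$

\begin{lemma}
The Jordan type $(4)$ does not occur.
\end{lemma}
{\it Proof:} Here $\dim W=4$ and $\dim F=3$. By Theorem \ref{straight}, $F=G=\C x+R$ and $G\cap T=R$. Put $\Pi=\ker\sigma=G+T$. Let $\Omega(x)$ be a primitive bivector of forms representing the plane $R(x)$. Its degree is positive, since $W$ does not lie in a plane.

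On $G$, the bivector $\Omega$ is a fixed bivector times a form. By Lemma \ref{primitive}, this form is invariant under translations by $h$, so its zero set consists of planes through $h$. By the same lemma these planes lie in $T$, so they all equal $R$. Therefore
\begin{equation}\label{Omega}
\Omega(x+v)=\Omega(x)\qquad\mbox{for all }v\in R(x).
\end{equation}

For $v\in R$, let $K_v\xi\in V/R$ be the derivative in the direction $\xi$ of a local section of $R$ through $v$. It is linear in $v$ and vanishes for $\xi\in G$. Moreover, $K_h$ is induced by $J$. By (\ref{Omega}), every contraction of $\Omega$ with a constant covector is a quasi-translation with values in $R$. Every $v\in R$ is the value at $x$ of such a contraction. Hence each $K_v$ is a nilpotent operator on $V/R$. Since $R\subset T$, we have
$$
\langle\eta,K_v\xi\rangle=-B_\eta(J\xi,v),\qquad\eta\in T^\perp .
$$
Taking $\eta=\sigma$ and using (\ref{plane}), we find that $K_v$ has values in $\Pi/R$. So the $K_v$ induce a linear space of nilpotent operators on the 2-dimensional space $\Pi/G$. Such a space has dimension at most one. The operator induced by $K_h$ is nonzero, by the Jordan form, so it spans this space.

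Choose $\xi\in T\setminus R$ with $J\xi\equiv e$ modulo $h$. Then $K_h\xi=0$, so $K_v\xi\in G/R$ for all $v$. Also $\langle\zeta,K_v\xi\rangle=-B_\zeta(e,v)=0$, whereas $\langle\zeta,x\rangle\ne0$. Thus $K_v\xi=0$, and the differential of $[\Omega]$ vanishes on $G+\C\xi$.

Consequently, the closure $S$ of the component through $x$ of the fibre of $[\Omega]$ has dimension at least four. On $S$, the bivector $\Omega$ is a fixed bivector times a form of positive degree. Its zero set in $S$ is a cone of dimension at least three, invariant under $R$ by (\ref{Omega}). So it contains a 3-dimensional linear space $P\supset R$. By Lemma \ref{primitive}, $P\subset W$. Then $P/\C h$ is a 2-dimensional isotropic subspace for the nondegenerate form $B_\zeta$ on the 3-dimensional space $T/\C h$. This is a contradiction. \hfill $\Box$

\section{Quasi-translations in five variables}

Now let $n=5$. There is no form $f$ in this section, but the focal variety $W$ and its dual are still available. We recall the argument of Gordan and Noether which shows that $W$ would have to be a cone (see also \cite{dB-18}). Congruences of order one in $\PP^4$ with a non-reduced fundamental surface are studied in \cite{DeP-04}; we do not use those results.

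\medskip\noindent
{\it Proof of Theorem \ref{five}:} Suppose that $W$ spans $V$. By Lemma \ref{primitive}, we may assume that $H$ is primitive. Its degree is positive and it vanishes on $W$, so $k\le2$. Lemma \ref{pencil} excludes $k=1$. Thus $\PP(W)$ and $\PP(F)$ are surfaces in $\PP^4$.

On $F$, the map $H$ equals $h$ times a form that is invariant under translations by $h$. So the zero set of $H$ in $F$ consists of planes through $h$, and these lie in $W$ by Lemma \ref{primitive}. Hence $\PP(W)$ is ruled. It is neither a projective plane nor a quadric, so only one ruling passes through its general point. Two general surfaces $\PP(F)$ and $\PP(F')$ intersect, and $H$ vanishes at their common points. Therefore any two rulings meet. It follows that $\PP(W)$ is a cone, with a vertex $[o]$, over a curve $\Gamma$ that spans $\PP(V/\C o)=\PP^3$.

The map $[H]$ is not invariant under translations by $o$. Otherwise $\partial_oH=0$ by primitivity, and $H$ would induce a quasi-translation of $V/\C o$ with image $\Gamma$, contrary to Lemma \ref{pencil}. Since $o\in T$, it follows that $F\ne T$. On the other hand, $\dim R\ge2$, so the image of $F$ in $V/T$ has dimension at most one. Thus
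$$
\Pi=T+\C x
$$
is a hyperplane that is constant along $F$ and contains $o$. By Lemma \ref{hyperplanes}, it depends on two parameters.

Let $\Sigma$ be a smooth projective model of the image of $x\mapsto([H(x)],\Pi(x))$. It is a surface, and we choose it so that the natural maps
$$
\alpha:\Sigma\to\PP(W),\qquad \beta:\Sigma\to\PP\big((V/\C o)^*\big),\qquad \pi:\Sigma\to\Gamma
$$
are morphisms. For general $c$, and hence for all $c$ over smooth points of $\Gamma$, the projective plane $\beta(c)$ contains the tangent line of $\Gamma$ at $\pi(c)$.

A general fibre of $\pi$ is mapped by $\alpha$ onto a ruling, which contains the vertex. So there is an irreducible curve $C_0\subset\alpha^{-1}([o])$ that dominates $\Gamma$. If the projective planes $\beta(c)$, $c\in C_0$, had a common line, all tangent lines of $\Gamma$ would meet it. The projection of $\Gamma$ from that line would then be constant, and $\Gamma$ would not span $\PP^3$. Hence $\beta(C_0)$ is a curve of degree at least two.

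Take a general $x\in V$ and let $C=\{c\in\Sigma:\ x\in\beta(c)\}$. Since $\beta(\Sigma)$ is a surface, $C$ is an irreducible curve by Bertini's theorem. It meets $C_0$ in at least two points. The rational map to $\Sigma$ restricts to a morphism on the projective line $\Lambda$ joining $[x]$ and $[o]$. This morphism is not constant and has values in $C$, so it is onto $C$. Therefore some point $[y]\in\Lambda$ other than $[o]$ is sent to $C_0$.

The zero set of $H$ in $\PP^4$ has dimension at most two, so a general line through $[o]$ meets it only at $[o]$. Hence $H(y)$ is a nonzero multiple of $o$. By (\ref{quasi}), $H$ is then constant on $y+\C o$. So $H(x)$ is a multiple of $o$ for general $x$, which is absurd. \hfill $\Box$

\section{Concluding remarks}

\subsection{The polar image}
Let $f$ be a form in six variables with vanishing Hessian that is not a cone. If its Hessian rank is five, Theorem \ref{main} shows that $\PP(Z)$ is a cone over a plane curve or over a ruled surface in $\PP^3$. If the rank is four, the dual variety of $\PP(Z)$ spans a $\PP^3$, by the proof of Lemma \ref{rankfour}. In all cases, therefore, the polar image is a cone and its dual variety lies in a $\PP^3$.

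\subsection{More variables}
Theorem \ref{dual} holds for every $n$. In Theorem \ref{straight}, the bound $k\le3$ serves only to make the isotropic space spanned by $e,Me,M^2e,\dots$ one-dimensional. For $n=7$, the possible Jordan types are the six partitions of 5 other than $(1,1,1,1,1)$, and for the type $(5)$ this isotropic space could have dimension two. We do not obtain a classification in that case. Theorem \ref{five} has no analogue for $n\ge6$, by the examples of \cite{dB-06}.

\end{document}
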